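\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\mC}{{\mathcal C}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{A short proof of Vafa's theorem for tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives short proofs of the following two statements.

1. The Casimir element and the square of the braiding of any finite
rigid braided tensor category over $\CC$ are quasiunipotent.

2. The order of the twist of a modular category of global dimension $D$
divides the algebraic integer $D^2$, and therefore divides $D^{5/2}$.

Statement 1, and statement 2 with the bound $D^{5/2}$, are the two main
results of Etingof's paper \cite{E} (see also
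\cite[Section 8.18]{EGNO}). They extend the theorem of Vafa and
Anderson--Moore \cite{V,AM}. The Hopf algebra case was treated earlier
in \cite{EG1}, and \cite{E} credits Davydov with the semisimple case
of 1.

The proofs in \cite{E} use a categorical determinant, which is built
from projective covers and takes values in
$\mathbb A\otimes_\ZZ\CC^*$, where $\mathbb A$ denotes the algebraic
integers. They also use Frobenius--Perron dimensions, the regular object,
and, for 2, the theorem of \cite{EG2} that squared dimensions of simple
objects divide $D$. We need none of these. Statement 1 follows by
comparing two ordinary determinants on the fourth tensor power of one
simple object, and comes down to the inequality $8>7$. Statement 2
follows from one formula, which writes $D^2$ times a conformal weight as
a sum of algebraic integers.

The idea of taking determinants of relations between twists is due to
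\cite{V,AM}, and Lemma \ref{int} below is a form of their equations.
The argument closest to our proof of 1 is Vafa's, as presented in
\cite[Section 3.1]{BK}. It treats the semisimple ribbon case by
extracting a diagonally dominant system from the spaces
$\Hom(X,X\otimes X^*\otimes X)$. Our choice of an extremal eigenvalue is
a version of the same device. What we add is the use of
$X^{\otimes 4}$, and formula (\ref{main}).

The exponent $2$ in statement 2 is optimal, and to our knowledge it is
new. Other estimates, obtained from the Galois action on modular data,
are given in \cite{CPS}. They include optimal inequalities in terms of
the norm of $D$ when the order of the twist is a prime power.

\section{Vafa's theorem for finite tensor categories}

Let $\mC$ be a finite rigid tensor category over $\CC$ with a braiding
$\beta$. We suppress associativity isomorphisms and write
$\beta^2_{XY}=\beta_{YX}\beta_{XY}$. By the definition of finiteness, the
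underlying linear category of $\mC$ is that of finite dimensional modules
over a finite dimensional algebra. So we may treat objects as vector
spaces and morphisms as linear maps. Determinants and eigenvalues in this
section have their usual meaning. (No relation between $\otimes$ and the
tensor product of vector spaces is assumed.)

We consider automorphisms $z$ of the identity functor of $\mC$ such that
\begin{equation}\label{bal}
z_{X\otimes Y}=(z_X\otimes z_Y)(\beta^2_{XY})^k
\end{equation}
for a fixed integer $k\ne 0$. One always exists: the Casimir element
$z_X=(u_{{}^*X})^*u_X$, where $u$ is the Drinfeld isomorphism, satisfies
(\ref{bal}) with $k=-2$. This standard identity goes back to \cite{Dr}.
The twist of a ribbon category is another example, with $k=1$.

\begin{theorem}\label{qu}
Let $z$ satisfy {\rm (\ref{bal})}. There is an integer $N>0$ such that
$z_X^N$ and $(\beta^2_{XY})^N$ are unipotent for all $X,Y\in\mC$.
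\end{theorem}

\begin{proof}
Let $\Lambda\subset\CC^*$ be the finite set of scalars by which $z$ acts
on simple objects. For any object $V$, the map $z_V$ preserves a
composition series, so it is killed by a polynomial with roots in
$\Lambda$. The same polynomial kills $z_V\otimes 1_W$ and
$1_W\otimes z_V$. Thus all these maps have their eigenvalues in
$\Lambda$.

The group generated by $\Lambda$, taken modulo torsion, is isomorphic to
some $\ZZ^r$. For $\mu$ in this group, let $\|\mu\|$ be the Euclidean
length of its image in $\ZZ^r$. Choose a simple object $X$ for which
$\lambda=z_X$ has maximal length.

Let $n$ be the dimension of the vector space $X^{\otimes 4}$. Then $n>0$.
Indeed, any object $V$ is a retract of
$V\otimes V^*\otimes V\cong V\otimes V\otimes V^*$, so $V\ne 0$ implies
$V\otimes V\ne 0$. Let $\sigma_1,\sigma_2,\sigma_3$ be the braidings of
adjacent factors of $X^{\otimes 4}$. Since
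$\sigma_j\sigma_{j+1}\sigma_j=\sigma_{j+1}\sigma_j\sigma_{j+1}$, they have
a common determinant $\delta$. By (\ref{bal}) and the hexagon axioms,
\begin{align*}
a&:=z_{X\otimes X}\otimes 1_{X\otimes X}=\lambda^2\sigma_1^{2k},\\
b&:=z_{(X\otimes X)\otimes(X\otimes X)}
=\lambda^4\sigma_1^{2k}\sigma_3^{2k}
(\sigma_2\sigma_1\sigma_3\sigma_2)^{2k}.
\end{align*}
Hence $\det a=\lambda^{2n}\delta^{2k}$ and
$\det b=\lambda^{4n}\delta^{12k}$, which gives
$$
\lambda^{8n}=(\det a)^6(\det b)^{-1}.
$$
The right side is a product of $7n$ factors, each an element of $\Lambda$
or the inverse of one. So $8n\|\lambda\|\le 7n\|\lambda\|$, and
$\|\lambda\|=0$. By maximality, $\Lambda$ consists of $m$-th roots of
unity for some $m>0$.

Finally, for any $X,Y$, equation (\ref{bal}) expresses $(\beta^2_{XY})^k$
as the product of $z_X^{-1}\otimes 1$, $1\otimes z_Y^{-1}$ and
$z_{X\otimes Y}$. These maps commute, by naturality of $z$, and their
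eigenvalues are $m$-th roots of unity. So we may take $N=|k|m$.
\end{proof}

\section{Twists and the Grothendieck ring}

From now on $\mC$ is a (semisimple) modular category. Let $I$ be its set
of isomorphism classes of simple objects, $d$ the categorical dimension,
$D=\sum_{X\in I}d(X)^2$, and $\theta$ the twist. We use the convention
that $\theta$ satisfies (\ref{bal}) with $k=1$. (The twist of \cite{E} is
its inverse, which has the same order.) By Theorem \ref{qu}, for $X\in I$
we can write $\theta_X=e^{2\pi ih_X}$ with conformal weights
$h_X\in\QQ$. As $\theta_\one=1$ and $\theta_{X^*}=\theta_X$, we choose
them so that $h_\one=0$ and $h_{X^*}=h_X$.

Let $K$ be the Grothendieck ring of $\mC$, a commutative ring with
$\ZZ$-basis $I$, and let $K_\CC=K\otimes_\ZZ\CC$. Define a linear
operator $H$ on $K_\CC$ by $H(X)=h_XX$ for $X\in I$, and put
\begin{align*}
B(x,y)&=H(xy)-xH(y)-yH(x),\\
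L(x,y,v)&=B(x,yv)-yB(x,v)-vB(x,y).
\end{align*}

\begin{lemma}\label{int}
The trilinear map $L$ sends $K\times K\times K$ to $K$.
\end{lemma}

\begin{proof}
Fix $X,Y,Z,W\in I$. Write $[v]$ for the coefficient of $W$ in
$v\in K_\CC$, and $\det$ for the determinant of the induced map on
$\Hom(W,-)$. On each simple summand $U$ of $X\otimes Y$, the map
$\beta^2_{XY}$ is the scalar $e^{2\pi i(h_U-h_X-h_Y)}$. On the other
hand, $B(X,Y)$ is the sum of $(h_U-h_X-h_Y)U$ over the same summands.
Since $\dim\Hom(W,U\otimes Z)=[UZ]$, we get
$$
\det(\beta^2_{XY}\otimes 1_Z)=e^{2\pi i[ZB(X,Y)]}.
$$
In the same way, splitting $Y\otimes Z$ into simple summands for the
second formula,
$$
\det(1_Y\otimes\beta^2_{XZ})=e^{2\pi i[YB(X,Z)]},\qquad
\det(\beta^2_{X,Y\otimes Z})=e^{2\pi i[B(X,YZ)]}.
$$
The hexagon axioms give
$$
\beta^2_{X,Y\otimes Z}
=(\beta^2_{XY}\otimes 1_Z)\,f^{-1}(1_Y\otimes\beta^2_{XZ})f,
\qquad f=\beta_{XY}\otimes 1_Z.
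$$
Taking determinants, we obtain $[L(X,Y,Z)]\in\ZZ$.
\end{proof}

\section{The order of the twist}

We use two basic properties of the matrix
$s_{XY}={\rm Tr}(\beta^2_{XY})$
(\cite[Section 3.1]{BK}, \cite[Sections 8.13, 8.14]{EGNO}). First, for
$p\in I$ the assignment $X\mapsto s_{pX}/d(p)$ extends to an algebra
homomorphism $K_\CC\to\CC$. We denote it by $x\mapsto x_p$; for $p=\one$
it is $d$. Second, $\sum_{X\in I}s_{pX^*}s_{qX}=D\delta_{pq}$, and
$D\ne 0$. Thus the elements
$$
e_p=\frac{d(p)^2}{D}\sum_{X\in I}(X^*)_p\,X
$$
satisfy $(e_p)_q=\delta_{pq}$. So $x\mapsto(x_p)$ is an isomorphism
$K_\CC\to\CC^I$, and the $e_p$ are orthogonal idempotents with
$\sum_p e_p=\one$ and $xe_p=x_pe_p$. Since $K$ has finite rank, ring
homomorphisms $K\to\CC$ take values in the algebraic integers. Hence $D$
and the coefficients of $De_p$ are algebraic integers.

\begin{theorem}\label{order}
The twist $\theta$ has finite order $N$, and $D^2/N$ is an algebraic
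integer. In particular, so is $D^{5/2}/N$.
\end{theorem}

\begin{proof}
Let $\langle x,y\rangle$ be the coefficient of $\one$ in $xy$, so that
$\langle X,Y\rangle=\delta_{X^*,Y}$ for $X,Y\in I$. Put
$g_{pq}=\langle H(e_p),e_q\rangle$. This matrix is symmetric because
$h_{X^*}=h_X$, and its rows and columns sum to zero because $H(\one)=0$.

For $p\ne q$ we have $\langle ve_p,e_q\rangle=0$ and
$\langle xv,e_q\rangle=x_q\langle v,e_q\rangle$ for all $x,v\in K_\CC$.
Therefore
$$
\langle L(x,y,e_p),e_q\rangle
=(y_p-y_q)\langle B(x,e_p),e_q\rangle
=(y_p-y_q)(x_p-x_q)g_{pq}.
$$
Order $I$ in any way and sum over $p<q$. Using first the symmetry of $g$
and then the vanishing of its row and column sums, as one does for the
Laplacian of a graph, we find that the sum equals
$$
\frac12\sum_{p,q}(x_p-x_q)(y_p-y_q)g_{pq}
=-\sum_{p,q}x_py_qg_{pq}=-\langle H(x),y\rangle.
$$
Take $x=X\in I$ and $y=X^*$, and multiply by $D^2$. This gives
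\begin{equation}\label{main}
D^2h_X=-\sum_{p<q}\langle L(X,X^*,De_p),De_q\rangle.
\end{equation}
By Lemma \ref{int}, each term on the right is an algebraic integer.

The rational numbers $1$ and $h_X$, $X\in I$, generate the group
$\frac1N\ZZ$, where $N$ is the order of $\theta$. So $D^2/N$ is an
integer combination of the algebraic integers $D^2$ and $D^2h_X$.
Multiplying by the algebraic integer $D^{1/2}$ gives the last assertion.
\end{proof}

{\bf Remark.} The semion category ($\widehat{sl}_2$ at level $1$) has
$D=2$ and $N=4$. This example is used in \cite{E} to show that no
exponent below $2$ is possible. Thus the exponent in Theorem \ref{order}
is optimal.

\end{document}
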